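\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{GammaTheorem}{Theorem~\ref{theorem: Gamma}}
\newtheorem*{DeltaTheorem}{Theorem~\ref{theorem: Delta}}
\newtheorem*{TypeTheorem}{Theorem~\ref{theorem: type}}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\TGL}{T\mathrm{GL}_{k}(\F_{p})}
\newcommand{\TSp}{T\mathrm{Sp}_{k}(\F_{p})}
\newcommand{\fixed}[1]{\left(\Lcal_{p^{k}}\right)^{#1}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newcommand{\GammaText}{For every $k\geq 1$ there is a homeomorphism
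$\fixed{\Gamma_{k}}\cong\TSp$.}

\newcommand{\DeltaText}{For every $k\geq 1$, the space $\fixed{\Delta_{k}}$
retracts onto a subspace homeomorphic to $\TGL^{\diamond}$. This subspace can
be chosen inside $\fixed{\Gamma_{k}}$.}

\newcommand{\TypeText}{Let $k\geq 1$ and
$\Delta_{k}\subseteq H\subseteq\Gamma_{k}$. Let $F_{H}$ be the space of
$H$-fixed decompositions whose components are permuted freely by~$\Delta_{k}$.
Then
\[
\fixed{H}\simeq (F_{H})_{+}\wedge\TGL^{\diamond}.
\]
Moreover, $F_{\Delta_{k}}$ is homeomorphic to the torus
$C/(\Delta_{k}\times S^{1})$, where $C$ is the centralizer of $\Delta_{k}$
in~$U(p^{k})$.}

\begin{document}

\title[Fixed points on decomposition spaces]
{Short proofs of the Arone--Lesh fixed point theorems for decomposition spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Arone and Lesh proved two theorems about the space $\Lcal_{p^{k}}$ of
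orthogonal decompositions of~$\C^{p^{k}}$. The fixed points of the Heisenberg
group $\Gamma_{k}$ form a symplectic Tits building, and the fixed points of the
regular subgroup $\Delta_{k}=(\Z/p)^{k}$ retract onto the suspended Tits
building of $\mathrm{GL}_{k}(\F_{p})$. We give short proofs of both. The first
follows from a basis of eigenvectors for the action of $\Gamma_{k}$ on matrices.
The second follows from one order-preserving map, which sends a decomposition to
the subgroup generated by the stabilizers of its components. Their corollary on
coisotropic subgroups is then immediate. The same map also determines the
homotopy type of the fixed points of~$\Delta_{k}$, confirming a conjecture of
Arone and Lesh.
\end{abstract}

\maketitle

\section{Introduction}
\label{section: introduction}

Let $\Lcal_{n}$ be the set of ways to write $\C^{n}$ as an unordered sum of two
or more nonzero, mutually orthogonal subspaces, called \emph{components}. We
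write $\lambda\leq\mu$ when the decomposition $\mu$ is coarser than~$\lambda$.
This makes $\Lcal_{n}$ a topological poset with an action of~$U(n)$. We use the
same symbol for a poset and its geometric realization, and for an
order-preserving map and the map that it induces.

Arone introduced $\Lcal_{n}$ to describe the Weiss derivatives of
$BU(-)$~\cite{Arone}, and it also occurs in a filtration of connective
$K$-theory~\cite{AL07}. The fixed point spaces of $p$-toral subgroups, which
bear on its Bredon homology, were studied by Bergner, Joachimi, Lesh,
Stojanoska, and Wickelgren \cite{Banff1,Banff2}. Their classification relies on
two theorems of Arone and Lesh~\cite{AL}. The purpose of this paper is to give
simpler proofs of those two theorems.

The theorems concern two subgroups of~$U(p^{k})$. The first is
$\Delta_{k}=(\Z/p)^{k}$, acting by its regular representation. Its proper
nonzero subgroups form the Tits building~$\TGL$. The second is the Heisenberg
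group $\Gamma_{k}$, generated by $\Delta_{k}$, the characters of $\Delta_{k}$
regarded as diagonal matrices, and the scalars~$S^{1}$. The commutator makes
$\Gamma_{k}/S^{1}\cong\F_{p}^{2k}$ a symplectic vector space. A subspace $W$ is
\emph{coisotropic} if $W^{\perp}\subseteq W$, and we apply the same word to its
preimage in~$\Gamma_{k}$. The proper coisotropic subspaces form the Tits
building~$\TSp$. We write $X^{\diamond}$ for the unreduced suspension of~$X$.

Here are the two results, Theorems 1.2 and~1.3 of~\cite{AL}. The second
sentence of Theorem~\ref{theorem: Delta} is a small addition.

\begin{theorem}\label{theorem: Gamma}
\GammaText
\end{theorem}

\begin{theorem}\label{theorem: Delta}
\DeltaText
\end{theorem}

To our knowledge, the only earlier proofs are those of~\cite{AL}. There,
Theorem~\ref{theorem: Gamma} is proved by constructing functors in both
directions and showing that they are inverse, using characters, Frobenius
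reciprocity, and a classification of coisotropic subgroups. We instead regard a
decomposition as a commutative algebra of matrices and list the invariant
algebras. Prasad and Vemuri used the same eigenvector argument to find the
maximal commutative algebras normalized by a finite Heisenberg
group~\cite[Section~3]{PV}. Applied to all such algebras, it gives the building.

For Theorem~\ref{theorem: Delta}, Arone and Lesh pass to a subposet of
decompositions with uniform isotropy and cover it by two smaller posets. They
show by a Reedy cofibrancy argument that this cover is a homotopy pushout, and
then compare three pushout diagrams. None of these steps is needed. Let
$J(\lambda)\subseteq\Delta_{k}$ be generated by the stabilizers of the
components of~$\lambda$. The main observation of this paper is that $J$ never
takes both of the values $0$ and $\Delta_{k}$ on one chain. Hence $J$ is already
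a map from the whole fixed point space to~$\TGL^{\diamond}$.

\begin{remark}
The subgroup $J(\lambda)$ is not new: it serves in \cite{Banff2} and
\cite[Lemma~2.6]{AL} to pass to uniform isotropy. Our embedding of
$\TGL^{\diamond}$ is the one found by Arone and Lesh, which is based on Segal's
edgewise subdivision~\cite{Segal73}. We write it as a single formula, from which
one sees that its image is fixed by~$\Gamma_{k}$.
\end{remark}

This last fact gives \cite[Corollary~1.5]{AL} at once. The original proof uses a
join formula, which does not hold in the generality required
(Remark~\ref{remark: join}).

\begin{corollary}\label{corollary: coisotropic}
Let $k\geq 1$ and let $H\subseteq\Gamma_{k}$ be coisotropic. Then $\fixed{H}$
has $\TGL^{\diamond}$ as a retract. In particular, it has a retract with the
homotopy type of a wedge of $(k-1)$-spheres.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma: conjugate} we may assume that
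$\Delta_{k}\subseteq H\subseteq\Gamma_{k}$. Then
\[
\fixed{\Gamma_{k}}\subseteq\fixed{H}\subseteq\fixed{\Delta_{k}},
\]
so the retraction of Theorem~\ref{theorem: Delta} restricts to a retraction
of~$\fixed{H}$. By the Solomon--Tits theorem \cite[Theorem~4.127]{AB}, the
building $\TGL$ is homotopy equivalent to a wedge of $(k-2)$-spheres. (For $k=1$
it is empty.)
\end{proof}

With one more argument, the map $J$ gives the full homotopy type. The case
$H=\Delta_{k}$ of the following theorem is \cite[Conjecture~1.8]{AL}. The
results above do not depend on it.

\begin{theorem}\label{theorem: type}
\TypeText
\end{theorem}

Arone and Lesh derived their conjecture from a more general branching conjecture
\cite[Conjecture~1.6]{AL}, which we neither use nor prove.

\bigskip

\noindent
\emph{Organization of the paper}\\
\indent Section~\ref{section: background} recalls the topology of
$\Lcal_{p^{k}}$ and the commutation relation in~$\Gamma_{k}$.
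Theorem~\ref{theorem: Gamma} is proved in Section~\ref{section: Gamma} and
Theorem~\ref{theorem: Delta} in Section~\ref{section: Delta}.
Section~\ref{section: conjecture} contains the proof of
Theorem~\ref{theorem: type} and the remark on the join formula.

From now on we fix a prime $p$ and an integer $k\geq 1$. We abbreviate
$\Lcal_{p^{k}}$, $\Delta_{k}$, $\Gamma_{k}$, and $\TGL$ to $\Lcal$, $\Delta$,
$\Gamma$, and~$T$, and we put $V=\C^{p^{k}}$.

\section{Preliminaries on $\Lcal_{p^{k}}$ and $\Gamma_{k}$}
\label{section: background}

We write $\cl(\lambda)$ for the set of components of $\lambda$, and $P_{v}$ for
the orthogonal projection onto a subspace~$v$. The decompositions with $j$
components form a compact manifold $O_{j}$, a finite union of
$U(p^{k})$-orbits. Two decompositions are close when their components can be
matched so that the corresponding projections are close in operator norm.

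A point of the realization of $\Lcal$ is a formal convex combination
$\sum t_{j}\lambda_{j}$ of the terms of a chain. The realization is a closed
subspace of the join $O_{2}*\dots*O_{p^{k}}$, so it is compact and metrizable.
A point is fixed by a subgroup $H$ exactly when every $\lambda_{j}$ with
$t_{j}>0$ is fixed. Thus the fixed point space $\Lcal^{H}$ is the realization of
the subposet of decompositions whose components are permuted by~$H$.

The next lemma takes care of continuity in the object variable.

\begin{lemma}\label{lemma: matching}
Let $\lambda$ and $\lambda'$ be $\Delta$-fixed decompositions. Any bijection
$v\mapsto v'$ from $\cl(\lambda)$ to $\cl(\lambda')$ with
$\|P_{v}-P_{v'}\|<1/2$ for all $v$ is $\Delta$-equivariant.
\end{lemma}

\begin{proof}
For $d\in\Delta$, both $d(v')$ and $(dv)'$ are components of $\lambda'$ whose
projections are at distance less than $1/2$ from~$P_{dv}$. They are equal,
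because the projections onto distinct components are at distance~$1$.
\end{proof}

Now we turn to~$\Gamma$. Index the standard basis of $V$ as
$\{e_{x}\}_{x\in\Delta}$, and let $\Delta^{*}=\Hom(\Delta,S^{1})$. Elements
$d\in\Delta$ and $\chi\in\Delta^{*}$ act by $de_{x}=e_{d+x}$ and
$\chi e_{x}=\chi(x)e_{x}$, so that $\chi d=\chi(d)\,d\chi$. Put
$E=\Gamma/S^{1}=\Delta\oplus\Delta^{*}$, and for $w=(d,\chi)\in E$ let $g_{w}$
be the matrix~$d\chi$. Then $g_{u}g_{w}\in S^{1}g_{u+w}$, and
\begin{equation}\label{eq: commutator}
g_{u}\,g_{w}\,g_{u}^{-1}=\omega(u,w)\,g_{w},
\qquad\text{where}\quad
\omega\bigl((d,\chi),(d',\chi')\bigr)=\chi(d')\,\chi'(d)^{-1}.
\end{equation}
The form $\omega$ is the symplectic form on~$E$, with its values written as
$p$-th roots of unity. A subspace $W$ is \emph{isotropic} if
$W\subseteq W^{\perp}$, and \emph{Lagrangian} if $W=W^{\perp}$.

The following standard fact is needed only for
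Corollary~\ref{corollary: coisotropic}.

\begin{lemma}\label{lemma: conjugate}
A coisotropic subgroup $H\subseteq\Gamma$ is conjugate in $U(p^{k})$ to a
subgroup of $\Gamma$ that contains~$\Delta$.
\end{lemma}

\begin{proof}
Extend the isotropic subspace $(H/S^{1})^{\perp}$ to a Lagrangian $L$, so that
$L\subseteq H/S^{1}$, and choose a complementary Lagrangian~$L'$. Lift a basis
of $L$ to $H$ and rescale the lifts to have order~$p$. They commute and generate
a group $D\cong(\Z/p)^{k}$.

The matrices $g_{w}$ for $w\in L'$ commute, so they have a common unit
eigenvector~$x$. By~\eqref{eq: commutator}, the vectors $dx$ for $d\in D$ are
also common eigenvectors. They have distinct systems of eigenvalues, since
$\omega$ pairs $L$ and $L'$ perfectly, so they form an orthonormal basis of~$V$.
In this basis $D$ acts by translations, and up to scalars the $g_{w}$ run
through the characters of~$D$. The change of basis therefore carries $D$ to
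$\Delta$ and $\Gamma$ to itself.
\end{proof}

\section{Fixed points of $\Gamma_{k}$}
\label{section: Gamma}

This section proves the first of the two theorems.

\begin{GammaTheorem}
\GammaText
\end{GammaTheorem}

\begin{proof}
Send a decomposition to the span of the projections onto its components. By the
spectral theorem, this is an equivariant, order-reversing bijection from $\Lcal$
to the poset of commutative unital $*$-subalgebras of $\End(V)$ other than~$\C$.
Its inverse sends an algebra to its joint eigenspaces. So we must find the
algebras that are invariant under conjugation by~$\Gamma$.

By~\eqref{eq: commutator}, the $p^{2k}$ matrices $g_{w}$ are eigenvectors for
the conjugation action of~$E$, with pairwise distinct characters $\omega(-,w)$.
Hence they form a basis of $\End(V)$, and the invariant linear subspaces of
$\End(V)$ are exactly the spans
\[
A_{W}=\operatorname{span}\{g_{w}: w\in W\}
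\]
of subsets $W\subseteq E$. Since $g_{u}g_{w}\in S^{1}g_{u+w}$ and
$g_{w}^{*}\in S^{1}g_{-w}$, the span $A_{W}$ is a unital $*$-algebra exactly
when $W$ is a subspace. This algebra is commutative exactly when $W$ is
isotropic, and it differs from $\C$ exactly when $W\neq 0$.

Thus $\Lcal^{\Gamma}$ is anti-isomorphic to the poset of nonzero isotropic
subspaces, and $W\mapsto W^{\perp}$ makes it isomorphic to~$\TSp$. Being finite
and Hausdorff, its object space is discrete, so the two realizations are
homeomorphic.
\end{proof}

For a nonzero isotropic subspace $W$, let $\lambda_{W}$ denote the corresponding
decomposition, whose components are the joint eigenspaces of the $g_{w}$ with
$w\in W$. By~\eqref{eq: commutator}, applying $g_{u}$ to such an eigenspace
multiplies the eigenvalue of $g_{w}$ by $\omega(w,u)$. Hence, for every
$v\in\cl(\lambda_{W})$,
\begin{equation}\label{eq: stabilizer}
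g_{u}v=v\quad\Longleftrightarrow\quad u\in W^{\perp}.
\end{equation}

\section{Fixed points of $\Delta_{k}$}
\label{section: Delta}

We now prove the second theorem.

\begin{DeltaTheorem}
\DeltaText
\end{DeltaTheorem}

Let $\Scal$ be the poset of all subgroups of~$\Delta$. We identify
$T^{\diamond}$ with the subcomplex of $\Scal$ formed by the chains that do not
contain both $0$ and~$\Delta$. Indeed, this subcomplex is the union of two cones
on~$T$, with vertices $0$ and~$\Delta$.

For a $\Delta$-fixed decomposition $\lambda$, let $J(\lambda)\in\Scal$ be the
subgroup generated by the stabilizers in $\Delta$ of the components
of~$\lambda$. Suppose that a subgroup $K\subseteq\Delta$ is transitive
on~$\cl(\lambda)$. Since $\Delta$ is abelian, all the stabilizers then coincide,
so $J(\lambda)$ acts trivially on~$\cl(\lambda)$. There are at least two
components, and therefore
\begin{equation}\label{eq: transitive}
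K\text{ is transitive on }\cl(\lambda)
\quad\Longrightarrow\quad K\not\subseteq J(\lambda).
\end{equation}

\begin{lemma}\label{lemma: J}
The function $J$ is locally constant and order-preserving, and the induced map
$\Lcal^{\Delta}\to\Scal$ has image in~$T^{\diamond}$.
\end{lemma}

\begin{proof}
Local constancy follows from Lemma~\ref{lemma: matching}. Let $\lambda\leq\mu$.
An element that stabilizes a component of $\lambda$ also stabilizes the
component of $\mu$ containing it, so $J(\lambda)\subseteq J(\mu)$.

If $J(\lambda)=0$, then $\Delta$ acts freely on $\cl(\lambda)$. This set has at
most $p^{k}$ elements, so the action is transitive. Then $\Delta$ is also
transitive on $\cl(\mu)$, and $J(\mu)\neq\Delta$ by~\eqref{eq: transitive}.
\end{proof}

To write down a map in the other direction, we use the description of a
realization by step functions~\cite[Section~3]{Besser}. In a finite poset, the
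point $\sum t_{j}x_{j}$ with $x_{0}<\dots<x_{r}$ corresponds to the increasing
step function on $(0,1)$ that equals $x_{j}$ on an interval of length~$t_{j}$.
Values at finitely many points are ignored. The topology is given by the metric
$\delta(f,f')=\operatorname{length}\{t: f(t)\neq f'(t)\}$. In these terms,
$T^{\diamond}$ consists of the increasing step functions $(0,1)\to\Scal$ that do
not take both of the values $0$ and~$\Delta$.

\begin{proof}[Proof of Theorem~\ref{theorem: Delta}]
Write $K^{\circ}\subseteq\Delta^{*}$ for the annihilator of a subgroup
$K\subseteq\Delta$. If $K'\subseteq K$, then $K'\oplus K^{\circ}\subseteq E$ is
isotropic, and it is nonzero unless $(K',K)=(0,\Delta)$. Define
$i\colon T^{\diamond}\to\Lcal^{\Gamma}\subseteq\Lcal^{\Delta}$ by
\[
i(f)(t)=\lambda_{W(t)},
\qquad
W(t)=f\bigl(\tfrac{1-t}{2}\bigr)\oplus f\bigl(\tfrac{1+t}{2}\bigr)^{\circ}.
\]
The subspace $W(t)$ is isotropic and nonzero, and it shrinks as $t$ grows. So
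$i(f)$ is an increasing step function in the finite poset~$\Lcal^{\Gamma}$. The
two summands of $W(t)$ recover the two halves of~$f$, so $i$ is injective. It is
continuous because $\delta(i(f),i(f'))\leq 2\delta(f,f')$. Since $T^{\diamond}$
is compact, $i$ is a homeomorphism onto a closed subspace
$Y\subseteq\Lcal^{\Gamma}$.

An element of $\Delta$ is orthogonal to $K'\oplus K^{\circ}$ exactly when it
lies in~$K$. By~\eqref{eq: stabilizer}, this gives
$J(\lambda_{K'\oplus K^{\circ}})=K$. The composite
$J\circ i\colon T^{\diamond}\to T^{\diamond}$ therefore sends $f$ to the function
$t\mapsto f\bigl(\frac{1+t}{2}\bigr)$. It is homotopic to the identity by
\[
h_{s}(f)(t)=f\bigl(s+(1-s)t\bigr),\qquad 0\leq s\leq\tfrac12 .
\]
This homotopy stays in $T^{\diamond}$ because every value of $h_{s}(f)$ is a
value of~$f$. It is continuous because the coefficient of $K$ in $h_{s}(f)$ is
the length of $f^{-1}(K)\cap(s,1)$ divided by $1-s$.

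This proves that $T^{\diamond}$ is a retract up to homotopy. To obtain a strict
retraction, we apply Borsuk's homotopy extension theorem
\cite[Chapter~IV]{Hu}: if two maps from a closed subspace of a metrizable space
to a finite simplicial complex are homotopic, and one extends to the whole
space, then so does the other. The map $i^{-1}\colon Y\to T^{\diamond}$ is
homotopic to $J|_{Y}$, so it extends to a map
$r\colon\Lcal^{\Delta}\to T^{\diamond}$. Then $i\circ r$ retracts
$\Lcal^{\Delta}$ onto~$Y$.
\end{proof}

\begin{example}
For $k=1$, the space $T^{\diamond}$ consists of the two points $0$ and~$\Delta$.
The map $i$ sends them to the decompositions into coordinate lines and into
eigenlines of~$\Delta$, respectively. The map $J$ records whether $\Delta$ acts
freely or trivially on the set of components.
\end{example}

\section{The fixed point conjecture}
\label{section: conjecture}

In this last section we prove the result on the full homotopy type.

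\begin{TypeTheorem}
\TypeText
\end{TypeTheorem}

The plan is to collapse a large contractible subposet, as in the complementation
formula of Bj\"orner and Walker~\cite{BW}. Let $X\subseteq\Lcal^{H}$ be the
subposet on which $J\neq 0$. Its complement in the object space is~$F_{H}$.

We borrow two operations on decompositions from \cite{Banff1,Banff2}. For a
subgroup $K\subseteq\Delta$, let $\lambda/K$ be obtained from $\lambda$ by
summing the components in each $K$-orbit. If every component of $\mu$ is
$K$-stable, let $\mu_{\mathrm{iso}(K)}$ be obtained by splitting each component
into joint eigenspaces of~$K$. Both operations preserve order. They also
preserve $H$-fixedness, because $H$ normalizes~$KS^{1}$.

Both operations are continuous. By Lemma~\ref{lemma: matching}, the projections
for $\lambda/K$ are locally sums of the $P_{v}$ over constant sets of indices.
Those for $\mu_{\mathrm{iso}(K)}$ are the nonzero products of the $P_{v}$ with
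the eigenprojections of~$K$, and a continuously varying projection has locally
constant rank.

\begin{lemma}\label{lemma: contractible}
The space $X$ is contractible.
\end{lemma}

\begin{proof}
For $0\neq K\subseteq\Delta$, let $X_{K}\subseteq X$ be the subposet on which
$J\supseteq K$. If $\lambda\in X_{K}$, then $\lambda/K$ has at least two
components, by~\eqref{eq: transitive}. Consider the zigzag
\[
\lambda\ \leq\ \lambda/K\ \geq\ (\lambda/K)_{\mathrm{iso}(K)}\ \leq\ \lambda_{K},
\]
where $\lambda_{K}$ is the decomposition of $V$ into joint eigenspaces of~$K$.
The last three terms have $K$-stable components, so they lie in~$X_{K}$.
Comparable continuous order-preserving maps induce homotopic maps of
realizations~\cite[Proposition~2.1]{Segal68}. Hence $X_{K}$ is contractible.

Let $U_{K}$ be the set of points in the realization of $X$ that give positive
weight to some term in~$X_{K}$. Since $J$ is locally constant, $U_{K}$ is open,
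and shrinking the other weights linearly to zero deformation retracts it
onto~$X_{K}$. A point lies in $U_{K}$ exactly when $K\subseteq J(\mu)$, where
$\mu$ is its coarsest term of positive weight. So the sets $U_{K}$ cover~$X$,
and $U_{K}\cap U_{K'}=U_{K+K'}$. All finite intersections are thus nonempty and
contractible. By the nerve theorem for open covers of paracompact spaces
\cite[Corollary~4G.3]{Hatcher}, $X$ is homotopy equivalent to the nerve of the
cover, which is a simplex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: type}]
A decomposition $\phi\in F_{H}$ consists of $p^{k}$ lines, permuted simply
transitively by~$\Delta$. It is therefore minimal. The invariant partitions of
$\cl(\phi)$ are the partitions into orbits of subgroups, so the elements of
$\Lcal^{H}$ strictly above $\phi$ are the $\phi/K$ with $K\in T$. They lie
in~$X$ and form a copy of~$T$.

Every chain thus either lies in $X$ or starts at a unique element of~$F_{H}$.
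Writing $CT$ for the cone $T\cup\{0\}$, we see that $(\phi,K)\mapsto\phi/K$
defines a continuous bijection
\[
X\cup_{F_{H}\times T}(F_{H}\times CT)\longrightarrow\Lcal^{H}.
\]
The source is compact and the target is Hausdorff, so this is a homeomorphism.
In particular, $X\to\Lcal^{H}$ is a cofibration. Lemma~\ref{lemma: contractible}
now gives
\[
\Lcal^{H}\simeq\Lcal^{H}/X
\cong (F_{H})_{+}\wedge (CT/T)
\cong (F_{H})_{+}\wedge T^{\diamond}.
\]
(For $k=1$ we use the convention $CT/\emptyset=CT_{+}=S^{0}$.)

It remains to identify~$F_{\Delta}$. Let $\epsilon\in F_{\Delta}$ be the
decomposition into coordinate lines. Given $\phi\in F_{\Delta}$, choose a unit
vector $x$ in one of its lines. Then $e_{d}\mapsto dx$ defines an element of $C$
that carries $\epsilon$ to~$\phi$, so $C$ acts transitively on~$F_{\Delta}$. If
$c\in C$ fixes $\epsilon$, then $ce_{0}=ze_{d}$ for some $z\in S^{1}$ and
$d\in\Delta$, and commuting with $\Delta$ forces $c=zd$. Conversely, every $zd$
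fixes~$\epsilon$. Hence $F_{\Delta}\cong C/(\Delta\times S^{1})$. This is a
torus because $C\cong U(1)^{p^{k}}$, with one factor for each character
of~$\Delta$.
\end{proof}

\begin{example}
By~\eqref{eq: stabilizer}, the space $F_{\Gamma}$ is the set of Lagrangians
complementary to~$\Delta$, which has $p^{k(k+1)/2}$ elements. Since
$T^{\diamond}$ is a wedge of $p^{k(k-1)/2}$ spheres up to homotopy, we recover
the familiar count of $p^{k^{2}}$ spheres for~$\TSp$.
\end{example}

\begin{remark}\label{remark: join}
For a coisotropic subgroup $H\cong\Gamma_{s}\times\Delta_{t}$, the proof of
\cite[Corollary~1.5]{AL} invokes \cite[Theorem~9.2]{Banff2} to identify
$\Lcal^{H}$ with the join
$(\Lcal_{p^{t}})^{\Delta_{t}}*(\Lcal_{p^{s}})^{\Gamma_{s}}$. This identification
fails for $p=2$ and $s=t=1$. In that case the first factor is the disjoint union
of a point and a circle, and the second is three points. So the mod~$2$ Betti
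numbers of the join add up to~$5$.

On the other hand, $\Gamma_{2}/H\cong\Z/2$ acts on $\Lcal^{H}$ with fixed point
set $T\mathrm{Sp}_{2}(\F_{2})$. This is a connected graph with $30$ vertices and
$45$ edges, so its Betti numbers add up to~$17$. By the Smith--Floyd inequality
\cite[Chapter~III]{Bredon}, the total mod~$2$ Betti number of a compact space is
at least that of the fixed point set of an involution. Hence $\Lcal^{H}$ is not
homotopy equivalent to the join. The statement of the corollary is unaffected,
as the proof of Corollary~\ref{corollary: coisotropic} shows.
\end{remark}

\end{document}
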